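# The central closure is a complete invariant of a Lie torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allison showed that the central closure of a centreless Lie torus that is finitely generated over its centroid determines four discrete invariants. We prove that the central closure determines the Lie torus itself, up to isotopy. This holds over every field of characteristic 0 and without the finiteness hypothesis. We also solve the isomorphism problem for special unitary Lie tori, the case Allison left open. The proof shows in addition that every quantum torus is determined by its division ring of fractions.

## 1. Introduction

Throughout, $k$ is a field of characteristic 0, except in Theorem C and §4, where it is arbitrary. "Isomorphic" means isomorphic as ungraded $k$-algebras.

Let $\mathcal L$ be a centreless Lie torus of type $(\Delta,\Lambda)$ [A, Def. 3.1]. Let $C$ be its centroid and $K$ the fraction field of $C$. The *central closure* of $\mathcal L$ is $\widetilde{\mathcal L}=K\otimes_C\mathcal L$. We call $\mathcal L$ *fgc* if it is a finitely generated $C$-module.

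### Previous results

* Allison [A, Prop. 6.1, Thm. 6.2] proved that fgc centreless Lie tori with isomorphic central closures have the same root-grading type, nullity, centroid rank and root-space rank vector. For algebraically closed $k$, and under a conjugacy assumption, he reduced the classification to the isotopy problem for special unitary Lie tori [A, §11].
* Conjugacy was proved by Chernousov, Gille and Pianzola [CGP] in the fgc case, and by Chernousov, Neher and Pianzola [CNP] in the non-fgc case. It implies that *isomorphic* Lie tori are isotopic.
* The acyclicity theorem of Gille and Pianzola [GP, §8] implies that multiloop algebras are isomorphic if their central closures are *$K$-linearly* isomorphic. A $k$-isomorphism, however, induces a Cremona transformation of $K$, which need not preserve $C$.
* Allison and Benkart [AB] classified the centreless Lie tori of type $\mathrm{BC}_r$, $r\ge3$, up to bi-isomorphism, a finer relation than isomorphism.
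* A quantum torus was known to be determined by its division ring of fractions in several cases. These include simple tori (Richard [Ri]), the one-parameter case (Panov [P]), and tori at roots of unity treated by Lorenz and by Reichstein and Youssin [RY, Thm. 1.4].

### New results

**Theorem A.** *For centreless Lie tori $\mathcal L,\mathcal L'$ over $k$, fgc or not, the following are equivalent:*

1. *$\widetilde{\mathcal L}\cong\widetilde{\mathcal L'}$;*
2. *$\mathcal L\cong\mathcal L'$;*
3. *$\mathcal L$ and $\mathcal L'$ are isotopic.*

*If $k$ is algebraically closed, (1) and (2) are also equivalent for all multiloop Lie algebras, including those that are not Lie tori.*

The implications (3)⇒(2)⇒(1) are clear. What is new is that (1) implies the others. The proof for Lie tori does not use group schemes or the conjugacy theorems of [CGP, CNP].

Define a *quadratic datum* to be a triple $(V,q,S)$, where $V$ is a finite affine space over $\mathbb F_2$, $q\colon V\to\mathbb F_2$ is a polynomial function of degree at most 2, and $\emptyset\ne S\subseteq q^{-1}(0)$. Two data are *equivalent* if an affine bijection carries one to the other. In §7 we attach to each special unitary Lie torus of nullity $n$ a datum of dimension $n$.

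**Theorem B.** *Let $k$ be algebraically closed. Two special unitary Lie tori, with root systems of ranks $r$ and $r'$, are isomorphic if and only if $r=r'$ and one of the following holds:*

1. *their data are equivalent;*
2. *$r=1$, $n\ge2$, and, up to order and equivalence, their data are*
$$(\mathbb F_2^n,\ y_1y_2,\ \{0\})\qquad\text{and}\qquad(\mathbb F_2^n,\ y_1,\ \{0,(0,1,0,\dots,0)\}).$$

*Every datum occurs up to equivalence for every $r\ge1$, subject only to Allison's convention that $|S|\ge5$ when $r=1$ and $q=0$.*

Together with Theorem A and [A, §§8–11], this completes Allison's classification of fgc centreless Lie tori. As in [A], the special linear family is parametrized by quantum tori.

The discrete invariants of [A] are far from sufficient here. For fixed $r\ge2$, the data with $q=0$ already give at least $(2^{2^n}-1)/2^{n^2+n}$ isomorphism classes. On these classes the invariants in [A, Tables 2 and 3] take at most $(n+1)2^n$ values.

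**Theorem C.** *Over any field, two quantum tori are isomorphic if and only if their division rings of fractions are isomorphic.*

To my knowledge Theorem C is new in this generality. It allows any centre and any mixture of roots of unity with other parameters.

## 2. Preliminaries

A *lattice* is a finitely generated free abelian group. We give each lattice a total order compatible with addition, and give sublattices the induced order. The group algebra $k[\Gamma]$ has basis $t^\gamma$ and fraction field $k(\Gamma)$. Primes denote objects attached to a second algebra.

### 2.1. Facts about Lie tori

A centreless Lie torus $\mathcal L=\bigoplus\mathcal L_\alpha^\lambda$ is graded by $Q\times\Lambda$, where $Q$ is the root lattice of $\Delta$. Put
$$\mathfrak h=\mathcal L_0^0,\qquad \mathcal L_\alpha=\bigoplus_\lambda\mathcal L^\lambda_\alpha,\qquad\Sigma=\{(\alpha,\lambda):\alpha\ne0,\ \mathcal L_\alpha^\lambda\neq0\}.$$
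We use the following known facts.

**(F1)** [A, §§3–4] The $\mathcal L_\alpha$, $\alpha\in\Delta$, are the root spaces of $\mathfrak h$. The set $\Sigma=-\Sigma$ generates $Q\times\Lambda$ and contains $(\alpha,0)$ for each indivisible nonzero root $\alpha$. The component of degree $a\in\Sigma$ is a line $ke_a$, and the $e_a$ generate $\mathcal L$.

**(F2)** [A, Lemma 3.5] If $\alpha,\beta$ are nonzero roots with $\langle\beta,\alpha^\vee\rangle=-m<0$, then $\operatorname{ad}(x)^my\ne0$ for all nonzero $x\in\mathcal L_\alpha$ and $y\in\mathcal L_\beta$.

**(F3)** [A, §4] We have $C=k[\Gamma]$ for a subgroup $\Gamma\subseteq\Lambda$, where $t^\gamma$ acts with degree $(0,\gamma)$. Hence $\mathcal L$ is a free $C$-module with a homogeneous basis.

**(F4)** [A, Thm. 2.2, Prop. 4.2, §5] Suppose $\mathcal L$ is fgc. Then $\Lambda/\Gamma$ is finite, and $\widetilde{\mathcal L}$ is finite-dimensional and central simple over $K$. The subalgebra $K\mathfrak h$ is maximal split toral, with root spaces $K\mathcal L_\alpha$. The elements of $K\mathfrak h$ whose adjoint eigenvalues lie in $k$ form exactly $\mathfrak h$. All maximal split toral $K$-subalgebras of $\widetilde{\mathcal L}$ are conjugate.

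**(F5)** [A, §8, before Thm. 8.5] If $k$ is algebraically closed, every non-fgc centreless Lie torus is isotopic to $\mathfrak{sl}_\ell(\mathcal A)=[M_\ell(\mathcal A),M_\ell(\mathcal A)]$ for some $\ell\ge2$ and some quantum torus $\mathcal A$.

An *isotopy* is an isomorphism that carries each $\mathcal L_\alpha^\lambda$ onto $(\mathcal L')_{w(\alpha)}^{f(\lambda)+s(\alpha)}$. Here $w\colon Q\to Q'$ and $f\colon\Lambda\to\Lambda'$ are isomorphisms and $s\colon Q\to\Lambda'$ is a homomorphism. In that case $f(\Gamma)=\Gamma'$ [A, proof of Prop. 7.1].

### 2.2. Leading terms

Let $E$ be a $\Lambda$-graded $k[\Gamma]$-module. For $0\neq x\in E$, let $\operatorname{in}(x)$ be its nonzero component of least degree, and let $v(x)$ be that degree. Put $v(0)=\infty$.

Nonzero homogeneous elements of $k[\Gamma]$ are units, so $\operatorname{in}(cx)=\operatorname{in}(c)\operatorname{in}(x)$. Both maps therefore extend to $k(\Gamma)\otimes_{k[\Gamma]} E$ by
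$$\operatorname{in}(c^{-1}x)=\operatorname{in}(c)^{-1}\operatorname{in}(x)\in E,\qquad v(c^{-1}x)=v(x)-v(c).$$

On the $k$-subspace $\{v\ge\mu\}$, let $\pi_\mu(x)$ be $\operatorname{in}(x)$ if $v(x)=\mu$, and $0$ otherwise. This map is $k$-linear. Let $b$ be a graded $k[\Gamma]$-bilinear map, such as a Lie bracket. Clearing denominators shows that if $v(x)\ge\mu$ and $v(y)\ge\nu$, then
$$v(b(x,y))\ge\mu+\nu,\qquad \pi_{\mu+\nu}\,b(x,y)=b(\pi_\mu x,\pi_\nu y).\tag{1}$$

### 2.3. A lattice lemma

Taking leading terms of a Cremona transformation can give a singular map of lattices. The next lemma repairs this. Both ingredients of its proof appear in [RY].

**Lemma 1.** *Let $\Gamma\subseteq\Lambda$ and $\Gamma'\subseteq\Lambda'$ be lattices, and let $\chi\colon k(\Gamma)\to k(\Gamma')$ be a $k$-isomorphism. Let $f\colon\Lambda\to\Lambda'$ be a homomorphism such that*

* *$f(\gamma)=v(\chi(t^\gamma))$ for $\gamma\in\Gamma$, and*
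* *$f$ induces an isomorphism $\Lambda/\Gamma\to\Lambda'/\Gamma'$.*

*Then there is an isomorphism $f_1\colon\Lambda\to\Lambda'$ with $f_1\equiv f \pmod{\Gamma'}$. In particular $f_1(\Gamma)=\Gamma'$.*

*Proof.* By transcendence degree, $\Gamma$ and $\Gamma'$ have equal rank. So $\Lambda$ and $\Lambda'$ have the same rank $n$.

Suppose $f$ is injective. Then the elements $\chi(t^\gamma)$ have distinct values, so $v(\chi(c))\in f(\Gamma)$ for each nonzero $c\in k[\Gamma]$, and hence for each nonzero $c\in k(\Gamma)$. As $\chi$ is onto, $f(\Gamma)=\Gamma'$. Thus $f$ is onto, and we take $f_1=f$.

Otherwise $\bigwedge^nf=0$. Since $f$ maps $\Lambda$ onto $A=\Lambda'/\Gamma'$, we get $\bigwedge^nA=0$. By [RY, Cor. 2.5], two generating $n$-tuples of an abelian group differ by an element of $\mathrm{GL}_n(\mathbb Z)$ if their exterior products agree up to sign. Hence the two surjections $\Lambda\to A$ and $\Lambda'\to A$ differ by an isomorphism $f_1\colon\Lambda\to\Lambda'$. ∎

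## 3. Theorem A for fgc Lie tori

Let $\mathcal L,\mathcal L'$ be fgc and let $\varphi\colon\widetilde{\mathcal L}\to\widetilde{\mathcal L'}$ be an isomorphism. It is semilinear for the induced isomorphism of centroids $\chi\colon K\to K'$.

By (F4) we may assume $\varphi(K\mathfrak h)=K'\mathfrak h'$, and then $\varphi(\mathfrak h)=\mathfrak h'$. Identify $\Delta$ with $\Delta'$ accordingly, so that $\varphi(K\mathcal L_\alpha)=K'\mathcal L'_\alpha$. For $a\in\Sigma$ put
$$\rho(a)=v(\varphi(e_a))\in\Lambda'.$$

**Step 1: $\rho$ extends to a homomorphism.** The element $[e_a,e_{-a}]$ is nonzero and lies in $\mathfrak h$, so its image under $\varphi$ has value $0$. By (F2), the leading terms of $\varphi(e_a)$ and $\varphi(e_{-a})$ have nonzero bracket. So (1) gives
$$\rho(-a)=-\rho(a).\tag{2}$$

Next, adapting [A, proof of Thm. 7.2], let $a=(\alpha,\lambda)$ and $b=(\beta,\mu)$ lie in $\Sigma$. We claim that $b-\langle\beta,\alpha^\vee\rangle a\in\Sigma$ and
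$$\rho(b-\langle\beta,\alpha^\vee\rangle a)=\rho(b)-\langle\beta,\alpha^\vee\rangle\rho(a).\tag{3}$$
This is trivial if $\langle\beta,\alpha^\vee\rangle=0$. Otherwise, by (2), we may assume $\langle\beta,\alpha^\vee\rangle=-m<0$. By (F2) for $\mathcal L$, the element $\operatorname{ad}(e_a)^me_b$ spans the component of degree $b+ma$. By (F2) for $\mathcal L'$ and (1), its image has value $\rho(b)+m\rho(a)$. This proves (3).

Since $\Lambda/\Gamma$ is finite, $\gamma\mapsto v(\chi(t^\gamma))$ extends to a homomorphism $f\colon\Lambda\to\mathbb Q\otimes\Lambda'$. Let $s\colon Q\to\Lambda'$ be the homomorphism with $s(\alpha)=\rho(\alpha,0)$ for simple roots $\alpha$. Put
$$\varepsilon(\alpha,\lambda)=\rho(\alpha,\lambda)-f(\lambda)-s(\alpha).$$
This function satisfies (2) and (3). It is $\Gamma$-periodic in $\lambda$, so it takes finitely many values in the ordered group $\mathbb Q\otimes\Lambda'$.

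Fix $\alpha$ and choose $\lambda$ to maximize $\varepsilon(\alpha,\lambda)$. For any $(\alpha,\mu)\in\Sigma$, (2) and (3) give
$$\varepsilon(\alpha,2\lambda-\mu)=2\varepsilon(\alpha,\lambda)-\varepsilon(\alpha,\mu).$$
Maximality forces $\varepsilon(\alpha,\mu)=\varepsilon(\alpha,\lambda)$. Thus $\varepsilon$ depends only on the root.

It vanishes on the simple roots, and hence by (3) on all indivisible roots. If $\alpha$ and $2\alpha$ are nonzero roots, (2) and (3) give $-\varepsilon(2\alpha)=\varepsilon(2\alpha)-4\varepsilon(\alpha)$, so $\varepsilon(2\alpha)=0$. Therefore
$$\rho(\alpha,\lambda)=f(\lambda)+s(\alpha).$$
Since $\Sigma$ generates $Q\times\Lambda$, it follows that $f(\Lambda)\subseteq\Lambda'$.

**Step 2: the leading part of $\varphi$.** The $e_a$ generate $\mathcal L$. So (1) and Step 1 give $v(\varphi x)\ge f(\lambda)+s(\alpha)$ for all $x\in\mathcal L_\alpha^\lambda$, including when $\alpha=0$. Define a linear map $\psi\colon\mathcal L\to\mathcal L'$ by
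$$\psi(x)=\pi_{f(\lambda)+s(\alpha)}(\varphi x)\in(\mathcal L')_\alpha^{f(\lambda)+s(\alpha)}\qquad(x\in\mathcal L^\lambda_\alpha).$$
By (1), $\psi$ is a Lie homomorphism. It is semilinear for the ring homomorphism $\chi_0\colon C\to C'$ given by $t^\gamma\mapsto\operatorname{in}(\chi(t^\gamma))$.

**Step 3: $\psi$ carries a $C$-basis to a $C'$-basis.** Let $\kappa$ be the Killing form of $\widetilde{\mathcal L}$ over $K$. Let $x\in\mathcal L_\alpha^\lambda$ and $y\in\mathcal L_\beta^\mu$. Computing in a homogeneous $C$-basis $b_1,\dots,b_N$ shows that $\kappa(x,y)\in C$ is homogeneous of degree $\lambda+\mu$, and is zero unless $\alpha+\beta=0$. The same holds for $\kappa'$.

We have $\kappa'(\varphi x,\varphi y)=\chi(\kappa(x,y))$. When $\alpha+\beta=0$, applying (1) to this identity gives
$$\kappa'(\psi x,\psi y)=\chi_0(\kappa(x,y)).\tag{4}$$
When $\alpha+\beta\neq0$, both sides of (4) vanish.

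The determinant $\det(\kappa(b_i,b_j))$ is homogeneous and nonzero, so it is a unit of $C$. By (4), the Gram determinant of the $\psi(b_i)$ is a unit of $C'$. Now $\mathcal L'$ is free of the same rank $N$, because $\varphi$ is a semilinear bijection. If $P$ is the matrix expressing the $\psi(b_i)$ in a basis of $\mathcal L'$, then $\det(P)^2$ divides that unit. So the $\psi(b_i)$ form a basis.

**Step 4: correcting $\psi$.** By Step 3, the support of $\mathcal L'$ lies in the subgroup
$$\{(\alpha,\ s(\alpha)+f(\lambda)+\gamma'):\ \alpha\in Q,\ \lambda\in\Lambda,\ \gamma'\in\Gamma'\}.$$
That support generates $Q\times\Lambda'$, so $f$ induces a surjection $\Lambda/\Gamma\to\Lambda'/\Gamma'$. By symmetry these two finite groups have the same order, so the surjection is bijective.

Take $f_1$ from Lemma 1 and define
$$\Psi(x)=t^{f_1(\lambda)-f(\lambda)}\,\psi(x)\in(\mathcal L')_\alpha^{f_1(\lambda)+s(\alpha)}\qquad(x\in\mathcal L_\alpha^\lambda).$$
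Since $f_1-f\colon\Lambda\to\Gamma'$ is additive, $\Psi$ is a Lie homomorphism. It is semilinear for a ring homomorphism $C\to C'$ that sends $t^\gamma$ into $k^\times t^{f_1(\gamma)}$. This ring homomorphism is bijective because $f_1(\Gamma)=\Gamma'$. The $\Psi(b_i)$ form a $C'$-basis by Step 3. Hence $\Psi$ is bijective, and it is an isotopy. ∎

## 4. Quantum tori

A *quantum torus* is a twisted group algebra $\mathcal A=\bigoplus_{\lambda\in\Lambda}kx^\lambda$ of a lattice. It is determined up to graded isomorphism by the alternating bicharacter $\omega$ for which $x^\lambda x^\mu=\omega(\lambda,\mu)x^\mu x^\lambda$. Its centre is $k[\Gamma]$, where $\Gamma$ is the radical of $\omega$.

The algebra $\mathcal A$ is a noetherian domain. Let $D$ be its division ring of fractions, and put $K=k(\Gamma)$ and $B=K\mathcal A\subseteq D$. The map $\operatorname{in}$ is multiplicative on $\mathcal A\setminus\{0\}$, so it extends to a homomorphism from $D^\times$ to the group of nonzero monomials. We write $v$ for the degree of $\operatorname{in}$.

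We recall why $B$ is simple and $Z(B)=Z(D)=K$. Conjugation by monomials acts by distinct characters on the summands of $B=\bigoplus_{\lambda\in\Lambda/\Gamma}Kx^\lambda$. So $Z(B)=K$, and every nonzero ideal contains a monomial, which is a unit. If $z\in Z(D)$, then $\{b\in B:zb\in B\}$ is a nonzero ideal, so $z\in B$.

An isomorphism $D\to D'$ therefore maps $K$ onto $K'$, and Theorem C follows from the next statement.

**Proposition 2.** *Let $u\colon D\to D'$ and $u'\colon D'\to D$ be $k$-algebra homomorphisms with $u(K)=K'$ and $u'(K')=K$. Then $(\Lambda,\omega)\cong(\Lambda',\omega')$, and so $\mathcal A\cong\mathcal A'$.*

*Proof.* The map $f(\lambda)=v(u(x^\lambda))$ is a homomorphism. Applying $\operatorname{in}\circ u$ to the commutation relations gives $\omega'(f\lambda,f\mu)=\omega(\lambda,\mu)$, so $f^{-1}(\Gamma')\subseteq\Gamma$. Also $f(\Gamma)\subseteq\Gamma'$, since $u(K)=K'$. Thus $f$ induces an injection $\bar f$ from $A=\Lambda/\Gamma$ to $A'=\Lambda'/\Gamma'$. Likewise $u'$ gives an injection $\bar f'\colon A'\to A$.

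We show that $h=\bar f'\bar f$ is onto. (For $\Gamma=0$, compare Richard's theorem on endomorphisms of simple quantum tori [Ri].) Being injective, $h$ is bijective on the finite torsion subgroup of $A$. It remains to show that $\det h=\pm1$ on $A_{\mathbb C}=\mathbb C\otimes_{\mathbb Z}A$.

Let $H\subseteq k^\times$ be the group generated by the values of $\omega$. The map $A\to\operatorname{Hom}(A,H)$ given by $\omega$ is injective. So $\omega$ induces an $h$-invariant bilinear map
$$\omega_{\mathbb C}\colon A_{\mathbb C}\times A_{\mathbb C}\to\mathbb C\otimes_{\mathbb Z}H$$
with zero radical. If $hy=\theta y$ with $y\ne0$, then for all $z$,
$$\omega_{\mathbb C}(y,(\theta h-1)z)=\omega_{\mathbb C}(hy,hz)-\omega_{\mathbb C}(y,z)=0.$$
Hence $\theta h-1$ is not onto, so $\theta\neq0$ and $\theta^{-1}$ is also an eigenvalue. All eigenvalues of $h$ are algebraic integers, so all are units. Thus $\det h=\pm1$.

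It follows that $\bar f$ is bijective. Apply Lemma 1 with $\chi=u|_K$ to obtain an isomorphism $f_1\equiv f\pmod{\Gamma'}$. Since $\Gamma'$ is the radical of $\omega'$, the map $f_1$ also carries $\omega$ to $\omega'$. ∎

## 5. Theorem A for non-fgc Lie tori

Keep the notation of §4, with $\operatorname{char}k=0$. For a unital associative algebra $E$ and $\ell\ge2$, the centroid of $\mathfrak{sl}_\ell(E)$ is $Z(E)$ [CNP, Lemma 2.4]. So the central closure of $\mathfrak{sl}_\ell(\mathcal A)$ is $\mathfrak{sl}_\ell(B)$, and the latter has centroid $K$. Also $M_\ell(B)=K\oplus\mathfrak{sl}_\ell(B)$, because $B=K\oplus[B,B]$.

The following computation is from [A, proof of Thm. 11.4].

**Lemma 3.** *Let $E'$ be an algebra without zero divisors, and let $\varphi\colon\mathfrak{sl}_\ell(E)\to M_\ell(E')$ be a Lie homomorphism. Suppose $\varphi(ae_{12})=u(a)e_{12}$, $\varphi(ae_{21})=u^-(a)e_{21}$ and $u(1)=1$. Then $u=u^-$, and $u$ is a homomorphism or an antihomomorphism.*

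*Proof.* Applying $\varphi$ to $[[ae_{12},be_{21}],ce_{12}]=(abc+cba)e_{12}$ gives
$$u(abc+cba)=u(a)u^-(b)u(c)+u(c)u^-(b)u(a).$$
Taking $a=c=1$ gives $u=u^-$. Taking $b=1$ shows that $u$ is a Jordan homomorphism. A Jordan homomorphism into a ring without zero divisors is a homomorphism or an antihomomorphism [JR]. ∎

**Proposition 4.** *If $\mathfrak{sl}_\ell(B)\cong\mathfrak{sl}_{\ell'}(B')$, then $\mathfrak{sl}_\ell(\mathcal A)$ and $\mathfrak{sl}_{\ell'}(\mathcal A')$ are isotopic.*

*Proof.* Let $\varphi$ be an isomorphism, and identify $K$ with $K'$ so that $\varphi$ is $K$-linear. Put $R=M_{\ell'}(B')$, a simple algebra with centre $K$.

Let $y\in\varphi(\mathfrak h)$. On $R$, the operator $\operatorname{ad}y$ is annihilated by a polynomial $p$ whose roots are distinct and lie in $k$. The algebra $R\otimes_KR^{\mathrm{op}}$ is simple, so it acts faithfully on $R$. Hence
$$p(y\otimes1-1\otimes y)=0\quad\text{in }K[y]\otimes_KK[y].$$
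In particular $y$ is algebraic over $K$. Let $\theta\in\overline K$ be a root of its minimal polynomial. Specializing the second factor at $\theta$ shows that this polynomial divides $p(X-\theta)$. Its roots are therefore distinct and lie in $\theta+k$. Their sum lies in $K$, so they all lie in $K$.

Thus the commuting family $\varphi(\mathfrak h)$ is simultaneously diagonalizable on the right $D'$-space $(D')^{\ell'}$, with eigenvalues in $K$. After conjugating, we have a $K$-linear embedding $\varphi\colon\mathfrak{sl}_\ell(B)\to M_{\ell'}(D')$ such that $\varphi(K\mathfrak h)$ consists of diagonal matrices over $K$.

The space $\varphi(K\mathfrak h)$ has dimension $\ell-1$ and contains no nonzero scalar matrix. So $\ell\le\ell'$, and by symmetry $\ell=\ell'$. Hence $\varphi(K\mathfrak h)+K$ is the space of all diagonal matrices over $K$. The weight spaces of $\varphi(K\mathfrak h)$ for nonzero weights are then the $D'e_{ij}$, $i\neq j$.

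After a further conjugation by a permutation matrix and a diagonal matrix, Lemma 3 applies. It gives an injective $K$-linear homomorphism or antihomomorphism $B\to D'$, which extends to a map $u\colon D\to D'$. By symmetry there is such a map $u'\colon D'\to D$.

The map $X\mapsto-X^t$ is an isotopy from $\mathfrak{sl}_\ell(\mathcal A')$ to $\mathfrak{sl}_\ell(\mathcal A'^{\,\mathrm{op}})$. So we may assume that $u$ is a homomorphism. If $u'$ is then an antihomomorphism, replace it by $u'uu'$. Proposition 2 now gives $(\Lambda,\omega)\cong(\Lambda',\omega')$, and hence the required isotopy. ∎

**End of the proof for Lie tori.** Suppose $\widetilde{\mathcal L}\cong\widetilde{\mathcal L'}$ and $\mathcal L$ is not fgc. Let $\bar k$ be an algebraic closure of $k$.

The centreless Lie torus $\mathcal L_{\bar k}=\bar k\otimes\mathcal L$ has centroid $\bar k\otimes C$. Indeed, by (F3) each nonzero homogeneous component of its centroid is a Galois-stable line. If a generator $c$ of this line is scaled so that $ce_a\in\mathcal L$ for one $a\in\Sigma$, then $c$ is Galois-fixed.

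So $\mathcal L_{\bar k}$ is not fgc, and its central closure is $\bar k\otimes\widetilde{\mathcal L}$. By (F4), (F5) and the first paragraph of this section, a centreless Lie torus over $\bar k$ is fgc exactly when its central closure is finite-dimensional over its own centroid. Hence $\mathcal L'_{\bar k}$ is not fgc either. Now (F5) and Proposition 4 give an isotopy $\Psi\colon\mathcal L_{\bar k}\to\mathcal L'_{\bar k}$.

It remains to descend $\Psi$ to $k$. Identify $\mathcal L_{\bar k}$ with $\mathfrak{sl}_\ell(\mathcal A)$ and choose a basis $(\lambda_j)$ of $\Lambda$. The degrees of the elements $e_{i,i+1}$ and $x^{\lambda_j}e_{12}$ form a basis $\Pi\subseteq\Sigma$ of $Q\times\Lambda$. Compose $\Psi$ with the automorphism given by a suitable character $Q\times\Lambda\to\bar k^\times$. We may then assume that $\Psi(e_a)\in\mathcal L'$ for all $a\in\Pi$, where $e_a\in\mathcal L$.

For $g\in\operatorname{Gal}(\bar k/k)$, the $\bar k$-automorphism $\sigma=\Psi^{-1}g\Psi g^{-1}$ preserves all degrees and fixes the $e_{i,i+1}$ and the $x^{\lambda_j}e_{12}$. It also fixes the $e_{i+1,i}$, since $[[e_{i,i+1},e_{i+1,i}],e_{i,i+1}]=2e_{i,i+1}$.

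By Lemma 3, $\sigma$ acts on $\mathcal Ae_{12}$ and $\mathcal Ae_{21}$ through a degree-preserving automorphism or antiautomorphism of $\mathcal A$. An antiautomorphism would force $\omega^2=1$, so that $2\Lambda\subseteq\Gamma$ and $\mathcal L_{\bar k}$ would be fgc. So it is an automorphism fixing every $x^{\lambda_j}$, that is, the identity.

Thus $\sigma$ fixes a generating set, and $\sigma=1$. So $\Psi$ commutes with the Galois action and restricts to an isotopy $\mathcal L\to\mathcal L'$. ∎

## 6. Theorem A for multiloop algebras

From now on $k$ is algebraically closed. Let $\mathfrak g$ be a finite-dimensional simple Lie algebra. An $n$-tuple of commuting finite-order automorphisms of $\mathfrak g$ amounts to a grading by $(\mathbb Q/\mathbb Z)^n$. The associated *multiloop algebra* is
$$\mathcal M=\bigoplus_{\lambda\in\mathbb Q^n}\mathfrak g^{\bar\lambda}\otimes t^\lambda.$$
It is perfect and is free over its centroid $R=k[\mathbb Z^n]$. Its central closure is a form of $\mathfrak g$ over $K=k(\mathbb Z^n)$.

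Put $F=k((t_1))\cdots((t_n))$. By the acyclicity theorem [GP, §8], two multiloop algebras that become $F$-isomorphic after extension of scalars to $F$ are $R$-isomorphic.

Suppose $\widetilde{\mathcal M}\cong\widetilde{\mathcal M'}$. Then $n=n'$, and the isomorphism is semilinear for some $\chi\in\operatorname{Aut}_k(K)$. Let $H\subseteq(\mathbb Q/\mathbb Z)^n$ be the finite group generated by the support of the grading on $\mathfrak g$. Choose multiloop presentations of the two isomorphism classes that minimize $|H|$ and $|H'|$. By symmetry assume $|H|\le|H'|$.

Let $v$ be the lexicographic valuation of $F$. Write
$$\chi(t^\gamma)=u(\gamma)\,t^{f(\gamma)},\qquad v(u(\gamma))=0.$$
The elements of value $0$ form a divisible group, by Hensel's lemma. So the homomorphism $u$ extends to $\mathbb Q^n\to F^\times$. Extend $f$ linearly to $\mathbb Q^n$, and let $\bar f$ be the induced endomorphism of $(\mathbb Q/\mathbb Z)^n$.

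Let $\mathcal M''$ be the multiloop algebra obtained by placing $\mathfrak g^a$ in degree $\bar f(a)$. The map
$$\mathcal M\to F\otimes_R\mathcal M'',\qquad x\otimes t^\lambda\mapsto u(\lambda)\otimes(x\otimes t^{f(\lambda)})$$
is a $\chi$-semilinear Lie homomorphism that carries an $R$-basis to an $F$-basis. Hence
$$F\otimes_R\mathcal M''\cong F\otimes_{R,\chi}\mathcal M\cong F\otimes_R\mathcal M'$$
over $F$. By acyclicity, $\mathcal M''\cong\mathcal M'$.

Minimality gives $|\bar f(H)|\ge|H'|\ge|H|$, so $\bar f$ is injective on $H$. Let $\Lambda$ and $\Lambda''$ be the preimages of $H$ and $\bar f(H)$ in $\mathbb Q^n$. Lemma 1 gives an isomorphism $f_1\colon\Lambda\to\Lambda''$ congruent to $f$ modulo $\mathbb Z^n$. Then $x\otimes t^\lambda\mapsto x\otimes t^{f_1(\lambda)}$ is an isomorphism $\mathcal M\to\mathcal M''$. This completes the proof of Theorem A. ∎

## 7. Special unitary Lie tori

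### 7.1. The construction and its datum

We recall [A, Construction 8.3 (BC–B)]. Let $\mathcal A$ be a quantum torus graded by a lattice $L$ of rank $n$, with a graded involution $a\mapsto\bar a$. Let $d_1=1,d_2,\dots,d_m$ be nonzero homogeneous hermitian elements whose degrees $\delta_i$ are distinct modulo $2L$. For $r\ge1$, put
$$G=\operatorname{diag}(J_{2r},d_1,\dots,d_m),$$
where $J_{2r}$ has ones on the antidiagonal and zeros elsewhere. The *special unitary Lie torus* $\mathcal L$ is the derived algebra of
$$\{Y\in M_{2r+m}(\mathcal A):G^{-1}\bar Y^tG=-Y\}.$$
If $r=1$ and the involution is trivial, one requires $m\ge5$.

Define $q$ by $\overline{x^\lambda}=(-1)^{q(\lambda)}x^\lambda$. Then
$$\omega(\lambda,\mu)=(-1)^{q(\lambda+\mu)+q(\lambda)+q(\mu)},$$
so $q$ is a quadratic form on $V=L/2L$. Let $S\subseteq V$ be the set of classes of the $\delta_i$. The *datum of $\mathcal L$* is $(V,q,S)$.

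These formulas determine $\mathcal A$ and its involution from $q$ by generators and relations, and any quadratic form can be used. Every datum arises up to equivalence: choosing an origin in $S$ makes $q$ a quadratic form. This proves the last assertion of Theorem B.

The grading group of $\mathcal L$ is $\Lambda=L+\sum_i\mathbb Z\,\delta_i/2$. The element $x^\lambda e_{ij}$ has degree $\lambda+(\tau_i-\tau_j)/2$, where $(\tau_i)=(0,\dots,0,\delta_1,\dots,\delta_m)$. Reading off the matrix entries gives the following $\Lambda$-supports of the root spaces.

| Roots | Support |
|---|---|
| $\pm\varepsilon_i$ | $X=\bigcup_j(\delta_j/2+L)$ |
| $\pm\varepsilon_i\pm\varepsilon_j$, $i\neq j$ | $L$ |
| $\pm2\varepsilon_i$ | $L_-=\{\lambda\in L:q(\lambda)=1\}$ |

If $q=0$, then $L_-$ is empty and the $\pm2\varepsilon_i$ are not roots. By [A, Prop. 9.1], the centroid consists of the central hermitian elements of $\mathcal A$. Thus $\Gamma$ is the preimage in $L$ of
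$$\{z\in V:\ q(y+z)=q(y)\text{ for all }y\}.$$

### 7.2. Equivalent data give isomorphic algebras

Replacing $G$ by $\bar P^tGP$, with $P$ invertible, replaces $\mathcal L$ by a conjugate. So we may permute the $d_i$, and we may replace $d_i$ by $\bar ad_ia$ for a nonzero homogeneous $a$. Since every scalar is a square, the isomorphism class of $\mathcal L$ depends only on $r$, $S$ and the algebra with involution $\mathcal A$.

A linear equivalence of data lifts to an isomorphism $L\to L'$, because $\mathrm{GL}_n(\mathbb Z)\to\mathrm{GL}_n(\mathbb F_2)$ is onto. It therefore lifts to an isomorphism of algebras with involution, and gives $\mathcal L\cong\mathcal L'$.

Since $0\in S'$, every equivalence is a translation by some $\delta_j$ followed by a linear equivalence. To realize the translation, put $d=d_j$ and define a new involution by $a^*=d^{-1}\bar ad$. Its quadratic form is $y\mapsto q(y+\delta_j)$. The pair $(*,d^{-1}G)$ defines the same Lie algebra, because
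$$(d^{-1}G)^{-1}(Y^*)^t(d^{-1}G)=G^{-1}\bar Y^tG.$$
The entries $d^{-1}d_i$ are $*$-hermitian of degrees $\delta_i-\delta_j$. Finally, $P=\operatorname{diag}(I_r,dI_r)$ satisfies $(P^*)^t(d^{-1}J_{2r})P=J_{2r}$. So $\mathcal L$ is isomorphic to the algebra of the translated datum.

### 7.3. The exceptional pair

We show that the two algebras in Theorem B(2) are isomorphic, using $\mathfrak{sl}_4\cong\mathfrak{so}_6$. It suffices to treat $n=2$, since the general case follows by tensoring with a Laurent polynomial ring. Over $k$ we may replace $\operatorname{diag}(J_2,1)$ by $I_3$.

For commuting involutions $\sigma_1,\sigma_2$ of $\mathfrak g$, let $\mathcal M(\mathfrak g;\sigma_1,\sigma_2)$ be the multiloop algebra spanned by the $Y\otimes z_1^iz_2^j$ with $\sigma_1Y=(-1)^iY$ and $\sigma_2Y=(-1)^jY$. Write $\operatorname{Int}$ for conjugation.

For the first datum, $\mathcal A$ has anticommuting hermitian generators $x_1,x_2$. Send $x_i$ to $z_iP_i$, where
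$$P_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad P_2=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$
The involution becomes transposition. Therefore
$$\mathcal L\cong\mathcal M(\mathfrak{so}_6;\operatorname{Int}T_1,\operatorname{Int}T_2),$$
where $T_1=I_3\otimes P_2$ and $T_2=I_3\otimes P_1$ are anticommuting orthogonal involutions. All such pairs on nondegenerate 6-dimensional quadratic spaces are isometric. Indeed, if $(w_i)$ is an orthonormal basis of the $+1$-eigenspace of $T_1$, then $(w_i,T_2w_i)$ is an orthonormal basis of the whole space.

For the second datum, $\mathcal A=k[z_1^{\pm1},z_2^{\pm2}]$, the involution negates $z_1$ and fixes $z_2^2$, and $G=\operatorname{diag}(1,1,1,z_2^2)$. Put $\tau(Y)=-Y^t$ and $\iota=\operatorname{Int}\operatorname{diag}(1,1,1,-1)$. Conjugating by $\operatorname{diag}(1,1,1,z_2)$, and then substituting $z_1\mapsto z_1z_2$, gives
$$\mathcal L'\cong\mathcal M(\mathfrak{sl}_4;\tau,\iota)\cong\mathcal M(\mathfrak{sl}_4;\tau,\tau\iota).$$

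Identify $\mathfrak{sl}_4$ with the orthogonal Lie algebra of the wedge form on $\bigwedge^2k^4$. Then $\tau=\operatorname{Int}(\star)$, where the Hodge star $\star$ is an orthogonal involution. Also $\iota=\operatorname{Int}(c)$, where $c=\bigwedge^2\operatorname{diag}(1,1,1,-1)$. The involution $c$ anticommutes with $\star$ and multiplies the wedge form by $-1$.

Hence $\star$ and $\sqrt{-1}\,{\star}c$ are anticommuting orthogonal involutions inducing $\tau$ and $\tau\iota$. Thus $\mathcal L\cong\mathcal L'$.

### 7.4. There are no other isomorphisms

Suppose $\mathcal L\cong\mathcal L'$. By Theorem A there is an isotopy. It induces an isomorphism of root systems, so $r=r'$. Use it to identify $\Lambda$ with $\Lambda'$. Then $\Gamma=\Gamma'$, and with $\xi=s(\varepsilon_1)\in\Lambda$ the table in §7.1 gives
$$X'=X+\xi,\qquad L'_-=L_-+2\xi.\tag{5}$$
Note that $2\Lambda\subseteq L$, and that $2X$ is the preimage of $S$ in $L$.

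If $L=L'$, then (5) shows that translation by $2\xi$ is an equivalence of the data. If $r\ge2$, the table shows that the subgroup $L'$ is a translate of $L$, so $L=L'$. We may therefore assume that $r=1$ and $L\ne L'$.

Put
$$N=\Gamma+2\Lambda+\langle L_-\rangle\subseteq L.$$
By (5), $N=N'$. So one of $L,L'$ differs from $N$, say $L\neq N$.

**Claim.** *If $N\ne L$, then in suitable linear coordinates $q=y_1y_2$ and $S\subseteq\{y_1=y_2=0\}$.*

Indeed, choose a nonzero linear form $z_1$ on $V$ that vanishes on $N/2L$, and extend it to coordinates $z_1,\dots,z_n$. Since $z_1$ vanishes on $q^{-1}(1)$, the function $q$ vanishes on the hyperplane $z_1=1$. As $\deg q\le2$ and $q(0)=0$, we get $q=(1+z_1)z$ for a linear form $z$ in $z_2,\dots,z_n$.

If $z=0$, then $\Gamma=L$, contrary to $N\ne L$. So $y_1=z_1+z$ and $y_2=z$ are independent, and $q=y_1y_2$ as a function. On $S\subseteq 2\Lambda/2L$, both $z_1=y_1+y_2$ and $y_1y_2$ vanish. This proves the claim.

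It follows that $2\Lambda\subseteq\Gamma$ and $[L:\Gamma]=4$. Moreover $L_-$ is a single coset of $\Gamma$, and $N=\Gamma\cup L_-$. There are now two cases.

**Case 1: $L'\ne N$.** The claim applies to both data. In the $\mathbb F_2$-space $A=\Lambda/\Gamma$, let $T$ be the subspace of translations that preserve $X/\Gamma$. By (5), $T$ contains both of the planes $L/\Gamma$ and $L'/\Gamma$.

Choose a linear automorphism $\theta$ of $A$ that preserves $T$, carries the first plane to the second, and is the identity on a complement of $T$. Then $\theta$ preserves $X/\Gamma$. So $a\mapsto\theta(a)+\xi$ induces an affine bijection $\Lambda/L\to\Lambda/L'$ that carries $X/L$ to $X'/L'$.

Doubling identifies $(\Lambda/L,X/L)$ with $(\operatorname{span}S,S)$, and likewise for the second datum. We obtain an affine bijection $\operatorname{span}S\to\operatorname{span}S'$ carrying $S$ to $S'$. Extend it to an affine bijection
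$$\{y_1=y_2=0\}\to\{y_1'=y_2'=0\}$$
of spaces of dimension $n-2$. Then extend it to $V\to V'$ by the identity on the first two coordinates. This is an equivalence of the data.

**Case 2: $L'=N$.** Since $2\xi\in\Gamma$, (5) gives $L_-'=L_-=L'\setminus\Gamma$. So $q'$ is a nonzero linear form. Counting the cosets of $\Gamma$ in $X$ and $X'$ gives $4m=2m'$.

The algebra $\mathcal L$ is a form of $\mathfrak{so}_{2m+4}$, and $\mathcal L'$ is a form of $\mathfrak{sl}_{m'+2}=\mathfrak{sl}_{2m+2}$. Their centroid ranks [A, Table 2] are equal, so
$$(m+2)(2m+3)=(2m+1)(2m+3).$$
Hence $m=1$ and $m'=2$. Thus $S=\{0\}$, and $S'$ consists of $0$ and one nonzero vector in the kernel of $q'$. This is the pair in Theorem B(2), and Theorem B is proved. ∎
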